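\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}
\newcommand{\BC}{\mathbb C}\newcommand{\BP}{\mathbb P}\newcommand{\BZ}{\mathbb Z}
\newcommand{\CO}{\mathcal O}\newcommand{\CP}{\mathcal P}\newcommand{\CS}{\mathcal S}
\newcommand{\CX}{\mathcal X}\newcommand{\CC}{\mathcal C}
\newcommand{\GL}{\mathrm{GL}}\newcommand{\Gr}{\mathrm{Gr}}\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\ba}{\boldsymbol\alpha}\newcommand{\bb}{\boldsymbol\beta}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\rk}{rk}\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\RE}{Re}
\def\<{\langle}\def\>{\rangle}\def\a{\alpha}\def\b{\beta}\def\g{\gamma}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
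\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{quesintro}[thmintro]{Question}
\numberwithin{equation}{section}

\begin{document}
\title{A finiteness theorem for quantum Schubert calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A genus zero Gromov--Witten invariant of a variety of flags in $\BC^n$ counts rational curves satisfying Schubert conditions. These conditions are imposed by a configuration of partial flags, which has some number $D$ of moduli. We prove that the invariant is at most $2^{(D+1)^C}$ for an absolute constant $C$. The bound does not involve $n$, the flag variety, the degree of the curves or the number of conditions. It applies to the structure constants of ordinary, small quantum and big quantum cohomology, and the value $D!$ is attained.

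For configurations with only scalar automorphisms, we also bound the total rank of the irreducible local systems in the cohomology of all the associated spaces of curves, of every degree and dimension. The proofs use a Kac--Moody Weyl group to transport Eisenstein sheaves to parabolic bundles of rank at most $12D$.
\end{abstract}
\maketitle

\section*{Introduction}

\subsection{Schubert problems and their moduli}
A Richardson variety is cut out of a flag variety by two Schubert conditions. Tilted Richardson varieties are its counterparts for rational curves of minimal degree. Gao--Gao--Gao \cite{GGG} introduced them in type $A$. He--Yu \cite{HY} built models for them in all types, and showed that these models represent the minimal-degree terms of quantum Schubert products. No continuous parameter enters these constructions, because two general flags have no moduli.

To obtain a structure constant one must impose further conditions, and then the flags do have moduli. We show that in type $A$ the number of these moduli controls the size of the answer.

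Let $X$ be a variety of partial flags in $\BC^n$, and let $X_1,\dots,X_s\subset X$ be Schubert varieties. The stabilizer of $X_p$ is a parabolic subgroup $P_p\subset\GL_n$. Thus a translate of $X_p$ is specified by a partial flag $F_p\in\GL_n/P_p$. The \emph{number of moduli} of the problem is
\[
D=\text{the least codimension of a $\GL_n$-orbit in }\prod_{p=1}^s\GL_n/P_p .
\]

Fix $3\le k\le s$ and a degree $d$ with $\sum_p\codim X_p=\dim X+\int_dc_1(X)+s-k$. Choose general points $t_1,\dots,t_k\in\BP^1$ and general elements $g_p\in\GL_n$. Let
\[
\<X_1,\dots,X_k\mid X_{k+1},\dots,X_s\>_d
\]
be the number of tuples $(f,t_{k+1},\dots,t_s)$ such that $f\colon\BP^1\to X$ has degree $d$, the points $t_1,\dots,t_s$ are distinct, and $f(t_p)\in g_pX_p$ for all $p$.

For $k=3$ these numbers are the genus zero Gromov--Witten invariants of $X$ \cite{FP}. For $k=s$ they are the coefficients of $q^d[\mathrm{pt}]$ in small quantum products of Schubert classes \cite{Ber,CF}. For $k=s$ and $d=0$ they are the classical Schubert intersection numbers.

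\subsection{The bound}

\begin{thmintro}\label{thm:A}
There is an absolute constant $C$ such that every problem with $D$ moduli satisfies
\[
\<X_1,\dots,X_k\mid X_{k+1},\dots,X_s\>_d\ \le\ 2^{(D+1)^C}.
\]
For each $D\ge2$ there is a problem with $D$ moduli and $D!$ solutions.
\end{thmintro}

In particular, only finitely many permutation groups occur as Galois groups of problems with $D$ moduli.

A bound on $D$ does not bound $n$. For example, five general $a$-planes in $\BC^n$ have two moduli when
\[
(n,a)=(2,1),\ (3,1),\ (3,2),\ (7,2),\ (7,5),\ (18,5),\ \dots.
\]
This infinite sequence is obtained by alternating the Gale transform $(n,a)\mapsto(5a-n,a)$ with passage to annihilators. Theorem~\ref{thm:A} gives one bound for all the problems posed by all these configurations, on all flag varieties and in all degrees. For $D=0$ the bound $1$ follows easily from the connectedness of stabilizers, and Theorem~\ref{thm:A} extends this rigidity statement to every $D$.

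\subsection{Families of curves}
The same bound governs problems with infinitely many solutions. Fix all the points $t_1,\dots,t_s$. Consider the maps of degree $d$ for which each $f(t_p)$ has a prescribed position relative to $F_p$. They form an open subset of a parabolic hyperquot scheme, which is smooth and projective for general flags (see \S\ref{sec:eis}). Its cohomology groups form local systems on a dense open subset of $\prod_p\GL_n/P_p$. We identify two local systems if they agree on a dense open subset.

\begin{thmintro}\label{thm:B}
Fix $P_1,\dots,P_s$. Suppose that a general configuration $(F_p)$ has $D$ moduli and only scalar automorphisms. Let $X$, $d$ and the relative positions vary in all possible ways. Then only finitely many irreducible local systems occur in the cohomology of the resulting hyperquot schemes. The sum of their ranks is at most $2^{(D+1)^C}$.
\end{thmintro}

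\subsection{The method and earlier work}
Configurations of flags are representations of a star-shaped quiver. Magyar--Weyman--Zelevinsky \cite{MWZ} used this to classify the products of flag varieties with finitely many orbits. Derksen--Schofield--Weyman \cite{DSW} expressed numbers of subrepresentations as dimensions of spaces of semi-invariants, and Fei \cite{Fei} recently studied flags of subrepresentations. Belkale \cite{Bel} treated quantum Schubert problems through parabolic bundles. Positive rules for the classical structure constants have just been announced \cite{Lam,Weight}. I am not aware of an earlier bound in terms of $D$ alone, even for $d=0$.

The model for the proof is Katz's algorithm for rigid local systems \cite{Katz}, which Crawley-Boevey \cite{CB} interpreted through the Weyl group of the star. Oshima \cite{Osh} showed that it leads to finitely many basic cases for each number of accessory parameters. The obstacle here is that a reflection does not turn a Schubert problem into another Schubert problem.

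We therefore replace the problem by a perverse sheaf, a parabolic Eisenstein sheaf in the sense of Laumon \cite{Lau} and Schiffmann \cite{Sch}. We estimate the number of solutions through its characteristic cycle. For Lusztig's sheaves on quivers, which correspond to $d=0$, the compatibility of reflections with simple objects and characteristic cycles is due to Lusztig \cite{Lus96} and Kashiwara--Saito \cite{KS}. The relation between reflection functors and Fourier transforms in Hall algebras is due to Sevenhant--Van den Bergh \cite{SVdB}.

We prove this compatibility for Eisenstein sheaves of all degrees, with the marked points allowed to move. It reduces the rank to at most $12D$. A sheaf-theoretic form of the functional equation for Eisenstein series \cite{Har} then reduces the degrees. What remains is a finite problem in real algebraic geometry.

\subsection{Scope}
The results are proved only in type $A$. They bound the invariants and do not compute them, and they do not address the conjectures of \cite{HY}. I have not determined the correct order of growth.

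\begin{quesintro}
Is the largest invariant with $D$ moduli at most $D^{O(D)}$?
\end{quesintro}

\medskip\noindent\textbf{Organization of the paper.}
Section~\ref{sec:prelim} fixes conventions on sheaves, quivers and parabolic bundles. Section~\ref{sec:2} introduces the Eisenstein sheaves and reduces their degrees. Section~\ref{sec:3} constructs the reflections. Section~\ref{sec:4} bounds characteristic cycles, and Section~\ref{sec:5} deduces Theorems~\ref{thm:A} and~\ref{thm:B}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Constructible complexes}
We work over $\BC$, with bounded constructible complexes of $\BC$-vector spaces. All functors are derived. The \emph{constituents} of a complex are the simple subquotients of its perverse cohomology sheaves.

For a set $\CS$ of simple perverse sheaves, let $\<\CS\>$ be the category of complexes whose constituents lie in $\CS$. It is triangulated and closed under direct summands. We write $\overline H^j(K)$ for the image of ${}^pH^j(K)$ in the quotient of the category of perverse sheaves by the Serre subcategory generated by $\CS$. A complex is \emph{built from} some given complexes if it lies in the triangulated category that they generate.

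A map $p$ is \emph{cohomologically constant} if the sheaves $R^jp_!\BC$ are constant and not all zero. A fibre bundle with nonempty fibre and connected structure group has this property.

\begin{lemma}\label{lem:const}
Let $p\colon Y'\to Y$ be cohomologically constant, let $A$ be a complex on $Y$, and let $\Phi$ be a triangulated functor. Then $p_!p^*A$ is built from $A$, and $\Phi(p_!p^*A)\in\<\CS\>$ if and only if $\Phi(A)\in\<\CS\>$.
\end{lemma}

\begin{proof}
The projection formula $p_!p^*A=A\otimes p_!\BC$ gives the first assertion and one implication. Suppose $\Phi(A)\notin\<\CS\>$. Let $l$ be maximal with $\overline H^l\Phi(A)\ne0$, and let $j$ be maximal with $R^jp_!\BC\neq0$. Then $\overline H^m\Phi(A\otimes\tau_{<j}p_!\BC)=0$ for $m\ge j+l$. Hence $\overline H^{j+l}\Phi(p_!p^*A)$ is a nonzero sum of copies of $\overline H^l\Phi(A)$.
\end{proof}

For a map $\varphi\colon E\to F$ of vector bundles on $Y$, let $A_\varphi$ be the direct image with compact support of the constant sheaf on $\{e\in E\mid\varphi(e)=0\}$.

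\begin{lemma}\label{lem:kernel}
We have $A_\varphi[-2\rk F]\cong A_{\varphi^*}[-2\rk E]$.
\end{lemma}

\begin{proof}
Consider the constant sheaf on $\{(e,\xi)\in E\oplus F^*\mid\RE\xi(\varphi e)\ge0\}$. A closed half-space has no cohomology with compact support. So pushing forward first along $F^*$ and then along $E$ gives the left side. The other order gives the right side.
\end{proof}

\subsection{Star-shaped quivers}\label{sec:quiver}
Fix integers $r_1,\dots,r_s\ge2$. Let $\Gamma$ be the graph with central vertex $0$ and arms
\[
0\ \text{---}\ (p,1)\ \text{---}\ \cdots\ \text{---}\ (p,r_p-1)\qquad(1\le p\le s).
\]
Let $(\ ,\ )$ be its Cartan form, $e_v$ the simple roots and $s_v$ the simple reflections. For a dimension vector $\a$, put $D(\a)=1-\frac12(\a,\a)$. An arm is \emph{active} for $\a$ if $\a$ is nonzero at one of its noncentral vertices.

For an orientation $\Omega$, the group $G_\a=\prod_v\GL_{\a_v}$ acts on the space $E_{\a,\Omega}$ of representations. When all arrows point to the center we write $E_\a$. The representations in $E_\a$ whose maps are all injective describe configurations of $s$ partial flags in $\BC^{\a_0}$.

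A \emph{brick} is a representation with only scalar endomorphisms. A \emph{Schur root} is a dimension vector whose general representation is a brick. We use the canonical decomposition $\a=\b_1+\dots+\b_r$ of Kac \cite{Kac,Scho}. Each $\b_a$ is a Schur root. A general $W\in E_\a$ is a direct sum of general representations $W_a$ of dimension $\b_a$, and $\Ext^1(W_a,W_b)=0$ for $a\ne b$. So the orbit of $W$ has codimension
\begin{equation}\label{eq:moduli}
\dim\Ext^1(W,W)=\sum_aD(\b_a).
\end{equation}
A Schur root $\b$ has $D(\b)\ge0$. It is indivisible if $D(\b)=1$ \cite[Theorem~3.8]{Scho}.

The next lemma is a form of Oshima's finiteness theorem \cite{Osh}.

\begin{lemma}\label{lem:fund}
Let $\a\ne0$ be a dimension vector with $(\a,e_v)\le0$ for all $v$, and put $D=D(\a)$. Then $D\ge1$. If $D=1$, assume that $\a$ is indivisible. Then $\a_0\le12D$, the entries of $\a$ decrease strictly along each arm until they reach zero, and at most $26D$ arms are active.
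\end{lemma}

\begin{proof}
Put $n=\a_0=\a_{p,0}$ and $\a_{p,r_p}=0$. Put $m_{p,j}=\a_{p,j-1}-\a_{p,j}$ and $m_p=m_{p,1}$. The hypothesis says that
\[
m_{p,1}\ge\dots\ge m_{p,r_p}\ge0,\qquad c:=\sum_p(n-m_p)-2n\ge0 .
\]
This gives the strict decrease. Expanding $-(\a,\a)$ gives
\begin{equation}\label{eq:fund}
2D-2=nc+\sum_{p,j}m_{p,j}(m_p-m_{p,j}),
\end{equation}
and every term on the right is nonnegative. So $D\ge1$.

Suppose $n>12D$. Then $c=0$. Call an active arm uniform if its nonzero $m_{p,j}$ are all equal. In that case $x_p=m_p/n$ is one of $\frac12,\frac13,\dots$. For a nonuniform arm, \eqref{eq:fund} gives $m_p-1\le2D-2$, so $x_p<\frac16$.

The sum of $1-x_p$ over the active arms is $2$. So either there are four active arms and all $x_p=\frac12$, or there are three and $\sum x_p=1$. In the second case no $x_p$ is less than $\frac16$. Otherwise the other two would exceed $\frac13$, hence would both equal $\frac12$, which is impossible.

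Thus all active arms are uniform and $D=1$. The tuple $(1/x_p)$ is $(2,2,2,2)$, $(3,3,3)$, $(2,4,4)$ or $(2,3,6)$. Indivisibility gives $n\le6$, a contradiction.

Finally, the number of active arms is at most $c+2n\le26D$.
\end{proof}

\subsection{Parabolic sheaves}\label{sec:par}
Fix distinct $t_1,\dots,t_k\in\BC$. Let $T\subset\BC^{s-k}$ be the set of $(t_{k+1},\dots,t_s)$ such that all $s$ points are distinct. If $k=s$, then $T$ is a point.

For $t\in T$, let $\rho\colon\CX_t\to\BP^1$ be the root stack with a point $x_p$ of order $r_p$ over $t_p$. We recall some standard facts \cite{GL87,GL91}, which also hold in families over $T$.

\begin{enumerate}
\item Coherent sheaves on $\CX_t$ have no $\Ext^2$. They satisfy Serre duality with a line bundle $\omega$ of degree $-2+\sum_p(1-1/r_p)$. We have $\Ext^1(A,B)=0$ when $A$ is a vector bundle and $B$ is torsion.
\item The class of a sheaf $W$ in the Grothendieck group is a pair $(\a,\deg\rho_*W)$ with $\a\in\BZ^\Gamma$. A vector bundle $W$ is the same as a bundle $\rho_*W$ on $\BP^1$ with a flag in the fibre over each $t_p$. In that case $\a$ records the rank and the dimensions of the subspaces.
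\item A line bundle $L$ is determined by its class. Each marked point contributes a number in $[0,1)$ to $\deg L-\deg\rho_*L$.
\item The sheaves $W$ such that $\rho_*W$ is a trivial bundle form an abelian subcategory closed under extensions. It is equivalent to the category of representations of $\Gamma$ with all arrows pointing to the center. In this way $[E_\a/G_\a]\times T$ is an open substack of the stack of sheaves of class $(\a,0)$.
\end{enumerate}

In (4), the space at the center is $H^0(\rho_*W)$, and the space at $(p,j)$ is the cokernel of $(\rho_*W)(-t_p)\to\rho_*(W(-jx_p))$. The torsion subsheaf of $W$ consists of the kernels of the maps to the center. The quotient $\overline W$ by the torsion is the trivial bundle with the flags formed by the images of these maps.

A subsheaf of degree zero in a trivial bundle on $\BP^1$ is trivial and has trivial quotient. Hence the subsheaves of $W$ of class $(\a',0)$ are exactly its subrepresentations of dimension $\a'$.

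\subsection{Induction, restriction and Fourier transform}\label{sec:fourier}
We use Lusztig's functors \cite[Chapters 9 and 10]{Lus93} on equivariant complexes, with $T$ as a parameter space. We ignore shifts in their definitions.

Let $\a=\a'+\a''$, and let $F\subset E_{\a,\Omega}$ consist of the representations that preserve a fixed graded subspace of dimension $\a'$. Then $\Res=\kappa_!\iota^*$, where $\iota\colon F\to E_{\a,\Omega}$ and $\kappa\colon F\to E_{\a',\Omega}\times E_{\a'',\Omega}$ are the natural maps. The functor $\Ind$ is the direct image from the variety of pairs consisting of a representation and a subrepresentation of dimension $\a'$.

Since $\Gamma$ is a tree, $G_\a$ can rescale each arrow separately. So equivariant complexes are monodromic, and reversing arrows gives a Fourier--Sato transform. It preserves simple perverse sheaves and commutes with $\Ind$ and $\Res$. The proofs in \cite{Lus93} use only base change and functoriality for linear maps, which hold here by \cite[\S3.7]{KSch}.

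The cotangent bundle $T^*E_{\a,\Omega}$ is the space of representations of the doubled quiver. Up to the signs of some arrows, it does not depend on $\Omega$. Under this identification the Fourier transform preserves characteristic cycles \cite{Bry}; compare \cite[\S6]{KS}.

\section{Eisenstein sheaves}\label{sec:2}

\subsection{Definition}\label{sec:eis}
Let $\g=(\g_1,\dots,\g_l)$ be a sequence of classes with sum $(\a,0)$. Let
\[
\Fl_\g\longrightarrow E_\a\times T
\]
be the relative hyperquot scheme. Its fibre over $(W,t)$ parametrizes chains of subsheaves $0=H_0\subset H_1\subset\dots\subset H_l=W$ on $\CX_t$ with $[H_j/H_{j-1}]=\g_j$.

This map is projective. The variety $\Fl_\g$ is smooth over $T$, because there is no $\Ext^2$ to obstruct deformations of filtered sheaves. Let $K_\g$ be the direct image of its constant sheaf.

We also need tuples $\ba=(\a^1,\dots,\a^r)$. We regard a tuple as a dimension vector for $r$ disjoint copies of $\Gamma$, and write $E_{\ba}=\prod_aE_{\a^a}$. The complex $K_{\g^1}\otimes\dots\otimes K_{\g^r}$ on $E_{\ba}\times T$ is the direct image from a smooth fibre product over $T$. It is semisimple by the decomposition theorem.

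\begin{definition}
Let $\CP(\ba)$ be the set of simple perverse sheaves that occur, up to shift, as summands of the complexes $K_{\g^1}\otimes\dots\otimes K_{\g^r}$. For any orientation $\Omega$, let $\CP_\Omega(\ba)$ be the set of their Fourier transforms on $E_{\ba,\Omega}\times T$.
\end{definition}

\subsection{Flags of subbundles}
Stratify $E_\a$ by the ranks of all compositions of arrows. Let $\tau$ be a stratum and put $n=\a_0$. Let $L=(L_1,\dots,L_n)$ be a sequence of line bundles. The \emph{basic family} $B(\tau,L)\to E_\a\times T$ parametrizes $W\in\tau$, $t\in T$, and a complete flag of subbundles of $\overline W$ with successive quotients $L_1,\dots,L_n$. A \emph{basic complex} is the direct image with compact support of the constant sheaf on a basic family.

Concretely, the flag is a flag of subbundles of $\CO_{\BP^1}^n$ whose quotients have degrees $d_j=\deg\rho_*L_j$. Its fibre at $t_p$ has a prescribed position relative to the $p$th flag of $\overline W$. So a basic family depends only on the points $t_p$ that belong to active arms.

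\begin{lemma}\label{lem:basic}
Each $K_\g$ is a direct summand of a complex built from basic complexes.
\end{lemma}

\begin{proof}
\emph{Step 1.} Consider the chain at the generic point of a component of $\Fl_\g$. It can be refined to a chain whose quotients have rank at most one, say of type $\g'$. Then $\Fl_{\g'}$ maps properly onto that component. The constant sheaf on a smooth variety is a summand of the direct image under a projective surjection from a smooth variety. So we may assume that all $\g_j$ have rank at most one.

\emph{Step 2.} Work over one stratum $\tau$. A chain $H_\bullet$ in $W$ induces a chain $A_\bullet$ in the torsion subsheaf and a chain $B_\bullet$ in $\overline W$. Stratify by the classes of these chains.

Given $A_\bullet$, $B_\bullet$ and $H_{j+1}$, a choice of $H_j$ is a splitting of an extension of the bundle $B_j$ by the torsion sheaf $A_{j+1}/A_j$. The splittings form an affine space whose dimension is determined by the classes. So the stratum is an iterated affine bundle over the family of pairs $(A_\bullet,B_\bullet)$.

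The torsion subsheaf has constant isomorphism type on $\tau$, and its automorphism group is connected. Hence the family of chains $A_\bullet$ is empty or cohomologically constant. It remains to treat the chains in $\overline W$.

\emph{Step 3.} Consider any family of vector bundles $V$. We claim that the direct image from the chains of type $\g$ in $V$ is built from direct images from complete flags of subbundles of $V$. We use induction on $l$.

Apply the induction hypothesis to the family of bundles $H=H_{l-1}$. This reduces us to the family of subsheaves $H\subset V$ equipped with a complete flag of subbundles, with quotients $L_1,L_2,\dots$. Saturating the flag gives a complete flag $V_\bullet$ in $V$, since $H$ has corank at most one. Stratify by its quotients $M_1,M_2,\dots$.

Given $V_\bullet$, we recover $H$ by choosing the sheaves $H\cap V_j$ in turn, for $j\le\rk H$. At each step we first choose a point of the projective space $\BP\Hom(L_j,M_j)$. We then choose a splitting of the resulting extension of $L_j$ by the torsion sheaf $V_{j-1}/(H\cap V_{j-1})$. So a nonempty stratum is cohomologically constant over the family of flags $V_\bullet$. This proves the claim.
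\end{proof}

\begin{proposition}\label{prop:closed}
For every orientation $\Omega$, the following operations on one entry of a tuple preserve the categories $\<\CP_\Omega\>$.
\begin{enumerate}
\item Restriction from $\a'+\a''$ to the pair $(\a',\a'')$.
\item Restriction from $\a+me_v$ to $\a$, with $me_v$ as the subobject or as the quotient.
\item Induction from $\a$ to $\a+me_v$, with the constant sheaf for $me_v$ on either side.
\end{enumerate}
\end{proposition}

\begin{proof}
By \S\ref{sec:fourier} we may assume that all arrows point to the center. Each member of $\CP$ is a summand of a product of complexes $K_\g$, so it suffices to apply the operations to $K_\g$.

For (3), the last paragraph of \S\ref{sec:par} shows that the result is $K_{\g'}$, where $\g'$ is $\g$ with $(me_v,0)$ added at one end.

For (1), we use the usual Mackey filtration; compare \cite{Lus93,Sch}. A chain in an extension $W$ of $W''$ by $W'$ induces chains in $W'$ and $W''$. Stratify by their types $\g'$ and $\g''$. Each stratum maps to $\Fl_{\g'}\times_T\Fl_{\g''}$.

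Divide a fibre of this map by the unipotent group that changes the splitting of the underlying graded space. The quotient is the stack of extensions of two filtered sheaves. The complex governing these extensions is filtered by the complexes $R\Hom(\mathrm{gr}_jW'',\mathrm{gr}_iW')$ with $i\le j$, so it lies in degrees $0$ and $1$. We therefore obtain a vector bundle stack, and the stratum contributes a shift of $K_{\g'}\otimes K_{\g''}$. This proves (1).

For (2), note that $E_{me_v}$ is a point and that every basic family for $me_v$ is constant over $T$. By Lemma~\ref{lem:basic}, the complexes $K_\g$ for $me_v$ are built from the constant sheaf on $T$. So (2) follows from (1).
\end{proof}

\subsection{Reduction of the degrees}
Suppose that $\a$ has $s'$ active arms and $\a_0=n$. We call $B(\tau,L)$ \emph{reduced} if $|d_j|\le2ns'$ for all $j$.

\begin{proposition}\label{prop:degree}
Every member of $\CP(\ba)$ is a constituent of a product $K_1\otimes\dots\otimes K_r$, where $K_a$ is a reduced basic complex for $\a^a$.
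\end{proposition}

\begin{proof}
By Lemma~\ref{lem:basic}, each member is a constituent of a product of basic complexes. We modify one factor $B(\tau,L)$ at a time. Since this factor involves only the active points, we may delete the other points from the root stack. Then $\deg\omega\le s'-2$.

Suppose that
\begin{equation}\label{eq:gap}
\deg L_{j+1}-\deg L_j>s'
\end{equation}
for some $j$. Consider the products obtained by replacing $(L_j,L_{j+1})$ with a pair $(M',M'')$ of the same total class and with $\deg M'>\deg L_j$. Let $\CS$ be the set of their constituents. We claim that the original product lies in $\<\CS\>$.

Let $Y$ be the family of flags with the $j$th step omitted. It carries a rank two subquotient $G$ of class $[L_j]+[L_{j+1}]$. Let $\Phi$ be the direct image with compact support from $Y$, followed by the tensor product with the other factors.

For a line bundle $M$, let $A_M$ be the direct image with compact support to $Y$ of the constant sheaf on the total space of $\Hom(M,G)$. The zero section gives a map $A_M\to\BC_Y$. The saturation $M'$ of the image of a nonzero homomorphism has $\deg M'\ge\deg M$, with equality only if $M'\cong M$. The homomorphisms with a given saturation form a punctured vector space. By Lemma~\ref{lem:const},
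\begin{equation}\label{eq:AM}
\overline H^*\Phi(A_M)\cong\overline H^*\Phi(\BC_Y)\qquad\text{if }\deg M>\deg L_j .
\end{equation}

Put $M^\sharp=L_j\otimes L_{j+1}\otimes M^{-1}\otimes\omega^{-1}$. Since $G^*\cong G\otimes(\det G)^{-1}$, Serre duality gives $\Ext^1(M,G)^*\cong\Hom(M^\sharp,G)$. In families this holds up to a line bundle on $Y$, and such a twist does not affect \eqref{eq:AM}. Represent $R\Hom(M,G)$ by a map of vector bundles on $Y$. Lemma~\ref{lem:kernel} gives
\begin{equation}\label{eq:FE}
A_M\cong A_{M^\sharp}[-2\chi(M,G)].
\end{equation}

Let $M=L_j\otimes\rho^*\CO(e)$ with $e\in\{0,1,2\}$. Then $\deg M^\sharp>\deg L_j$ by \eqref{eq:gap}. We have $\chi(M,G)=\chi(L_j,G)-2e$, which is nonzero for $e=1$ or for $e=2$. For that value of $e$, equations \eqref{eq:AM} and \eqref{eq:FE} show that $\overline H^*\Phi(\BC_Y)$ is periodic. It is also bounded, so it is zero.

Now take $e=0$. Equation \eqref{eq:FE}, together with \eqref{eq:AM} for $M^\sharp$, gives $\Phi(A_{L_j})\in\<\CS\>$. The zero section and the strata with $\deg M'>\deg L_j$ contribute objects of $\<\CS\>$. The remaining stratum is a $\BC^*$-bundle over $B(\tau,L)$. Lemma~\ref{lem:const} now proves the claim.

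Each replacement increases $\sum_j\sum_{i\le j}\deg L_i$. For nonempty families this quantity lies in a discrete set that is bounded above. So we may assume that \eqref{eq:gap} fails for every $j$, and then $d_{j+1}-d_j\le2s'$. A line subbundle of a trivial bundle has degree at most zero, and a quotient line bundle has degree at least zero. Thus $d_1\le0\le d_n$, and hence $|d_j|\le2ns'$ for all $j$.
\end{proof}

\section{Reflections}\label{sec:3}

Let $v$ be a sink of $\Omega$, and let $\Omega'$ be obtained by reversing the arrows at $v$. Let $U$ be the direct sum of the spaces at the neighbors of $v$, and put $N=\dim U$. Write $\ba^{(r)}$ for the vector obtained from $\ba$ by changing the entry at $v$ to $r$. If $\ba=\ba^{(a)}$, then $s_v\ba=\ba^{(N-a)}$. We assume that $a\le N$.

Let $E'$ be the space of maps along the edges not incident to $v$, and put
\[
Y_r=E'\times\Gr(r,U)\times T .
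\]
The open subset of $E_{\ba,\Omega}\times T$ where $x\colon U\to\BC^a$ is surjective is a $\GL_a$-torsor over $Y_{N-a}$, through $x\mapsto\ker x$. The open subset of $E_{\ba^{(r)},\Omega'}\times T$ where $y\colon\BC^r\to U$ is injective is a $\GL_r$-torsor over $Y_r$, through $y\mapsto\operatorname{im}y$. An equivariant simple perverse sheaf with nonzero restriction to one of these open subsets therefore \emph{descends} to a simple perverse sheaf on the base.

\begin{theorem}\label{thm:reflection}
The members of $\CP_\Omega(\ba)$ and the members of $\CP_{\Omega'}(s_v\ba)$ descend to the same set of simple perverse sheaves on $Y_{N-a}$.
\end{theorem}

Let $\CC_r$ be the set of sheaves on $Y_r$ that descend from $\CP_{\Omega'}(\ba^{(r)})$. For $c\le r$, the incidence variety in $\Gr(c,U)\times\Gr(r,U)$ defines two functors by pullback and direct image. We write $\mathsf R$ for the one from $Y_c$ to $Y_r$, and $\mathsf L$ for the one from $Y_r$ to $Y_c$.

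\begin{lemma}\label{lem:radon}\leavevmode
\begin{enumerate}
\item Let $b\in\CP_{\Omega'}(\ba^{(m)})$. Its restriction to the locus where $y$ has rank $r$ is built from pullbacks of members of $\CC_r$ along $y\mapsto\operatorname{im}y$.
\item The functor $\mathsf R$ maps $\<\CC_c\>$ to $\<\CC_r\>$.
\item The functor $\mathsf L$ maps $\<\CC_r\>$ to $\<\CC_c\>$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The group $\GL_m$ acts transitively on the maps with a given image, with connected stabilizers. So the constituents of the restriction are pulled back from $Y_r$. To identify them, restrict further to the maps that vanish on a fixed subspace $\BC^{m-r}$. Since $v$ is a source, pullback to these maps is the functor $\Res$ with subobject $(m-r)e_v$. Now apply Proposition~\ref{prop:closed}(2).

(2) On the injective locus, $\mathsf R$ is the functor $\Ind$ with quotient $(r-c)e_v$. Apply Proposition~\ref{prop:closed}(3).

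(3) Fix $c$ and use induction on $r$. Let $g\in\CC_r$ descend from $b$. Apply $\Res$ with quotient $(r-c)e_v$ to $b$. On the injective locus, the result comes from $\<\CC_c\>$ by Proposition~\ref{prop:closed}(2).

At an injective map $y_0\colon\BC^c\to U$, this functor integrates $b$ over all extensions $y\colon\BC^r\to U$ of $y_0$. Stratify these by their rank $r'$. Each stratum is cohomologically constant over the variety of pairs $(y_0,B)$, where $B\supset\operatorname{im}y_0$ has dimension $r'$.

By (1), Lemma~\ref{lem:const} and the induction hypothesis, the strata with $r'<r$ contribute objects of $\<\CC_c\>$. Hence so does the stratum with $r'=r$, on which $b$ is the pullback of $g$. Lemma~\ref{lem:const} gives $\mathsf Lg\in\<\CC_c\>$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reflection}]
The orbits of $\GL(U)$ on pairs $(B,H)\in\Gr(r,U)\times\Gr(N-a,U)$ are indexed by $c=\dim(B\cap H)$, and their stabilizers are connected. Let $\mathsf T_c$ be the functor from $Y_r$ to $Y_{N-a}$ whose kernel is the constant sheaf on the orbit $c$, extended by zero.

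Consider the composite $\mathsf{RL}$ through $Y_c$. Its kernel has stalk $H^*(\Gr(c,B\cap H))$. This kernel vanishes on the orbits with index less than $c$. It is $\BC$ on the orbit $c$, and it has constant cohomology sheaves on the other orbits. By Lemma~\ref{lem:radon} and descending induction on $c$, each $\mathsf T_c$ maps $\<\CC_r\>$ to $\<\CC_{N-a}\>$.

Now let $b\in\CP_\Omega(\ba)$. It is the Fourier transform of some $\hat b\in\CP_{\Omega'}(\ba)$. Thus, up to shift, $b$ is obtained by integrating $\hat b$ with compact support over
\[
\{y\in\Hom(\BC^a,U)\mid\RE\operatorname{tr}(xy)\le0\}.
\]
By Lemma~\ref{lem:radon}(1), $\hat b$ is built from pullbacks of sheaves $g\in\CC_r$ to the rank strata, extended by zero.

For such a piece, take $x$ surjective and integrate first over the maps $y$ with a given image $B$. This produces a kernel on the variety of pairs $(B,x)$ that is equivariant for $\GL(U)\times\GL_a$. Its cohomology sheaves are constant on the orbits, which are indexed by $\dim(B\cap\ker x)$. So on the surjective locus the transform of this piece is built from pullbacks of the complexes $\mathsf T_cg$.

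It follows that $b$ descends to a member of $\CC_{N-a}$ whenever its restriction is nonzero. This is one inclusion. The proof used only Proposition~\ref{prop:closed}, which is symmetric in subobjects and quotients. Dualizing all vector spaces therefore gives the other inclusion.
\end{proof}

\section{Characteristic cycles}\label{sec:4}

\subsection{The invariant}
Let $Z\subset T^*E_{\ba}$ be an irreducible subvariety of dimension $\dim E_{\ba}$. Let $\Lambda\subset T^*E_{\ba}\times T^*T$ be an irreducible conic Lagrangian subvariety. For general $z\in Z$, let $\nu_Z(\Lambda)$ be the number of isolated points of
\[
\{t\in T\mid(z,(t,0))\in\Lambda\}.
\]
For a perverse sheaf $b$ with characteristic cycle $\sum_\Lambda m_\Lambda[\Lambda]$, where $m_\Lambda\ge0$, we define
\[
\mu_Z(b)=\sum_\Lambda m_\Lambda\,\nu_Z(\Lambda),\qquad\mu(Z)=\sum_{b\in\CP(\ba)}\mu_Z(b).
\]
By \S\ref{sec:fourier}, we may compute $\mu(Z)$ in any orientation. If $T$ is a point and $Z$ is the zero section, then $\mu_Z(b)$ is the generic rank of $b$.

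\begin{theorem}\label{thm:micro}
Let $\bb=(\b_1,\dots,\b_r)$ be a tuple of Schur roots. Put $D=\sum_aD(\b_a)$, and let $Z$ be the zero section of $T^*E_{\bb}$. Then $\mu(Z)\le2^{(D+1)^{C_0}}$ for an absolute constant $C_0$. If $D=0$, then $\mu(Z)\le1$.
\end{theorem}

We first reduce the dimension vectors, and then estimate the characteristic cycle of a single complex.

\subsection{Reduction of the rank}

\begin{lemma}\label{lem:reduce}
In the situation of Theorem~\ref{thm:micro}, there are a tuple $\ba$ and an irreducible subvariety $Z'\subset T^*E_{\ba}$ of dimension $\dim E_{\ba}$ with the following properties.
\begin{enumerate}
\item $\mu(Z')=\mu(Z)$.
\item Each $\a^a$ lies in the Weyl group orbit of $\b_a$.
\item Each $\a^a$ is a simple root or satisfies $(\a^a,e_v)\le0$ for all $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with $(\ba,Z')=(\bb,Z)$. Throughout the process, $Z'$ will be stable under $G_{\ba}$ and contained in the zero fibre of the moment map. Its general point will be a tuple $(z_1,\dots,z_r)$ of bricks for the doubled quiver. These conditions hold for the zero section.

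Suppose that $\a^a\ne e_v$ and $(\a^a,e_v)>0$. Let $S_v$ be the simple representation at $v$. The spaces $\Hom(z_a,S_v)$ and $\Hom(S_v,z_a)$ cannot both be nonzero, since $z_a$ would then have a nonzero noninvertible endomorphism.

Suppose that the first space vanishes. Choose an orientation in which $v$ is a sink of the $a$th copy of $\Gamma$. Then a general point of $Z'$ lies over the surjective locus of Section~\ref{sec:3}. As a quotient stack, this locus is isomorphic to the injective locus for $s_v\ba$. The induced isomorphism of cotangent stacks carries $Z'$ to a subvariety whose closure we call $Z''$. It preserves stabilizers, so a general point of $Z''$ is again a tuple of bricks.

A sheaf contributes to $\mu(Z')$ or $\mu(Z'')$ only if its restriction to the relevant locus is nonzero. Such a simple perverse sheaf is determined by its restriction, and so is its contribution. Theorem~\ref{thm:reflection} therefore gives $\mu(Z'')=\mu(Z')$.

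If the second space vanishes, make $v$ a source and argue in the opposite direction. In both cases the total dimension drops, so the process stops.
\end{proof}

\subsection{Counting critical points}

\begin{lemma}\label{lem:morse}
Let $E$ be a vector space, let $A=E\times\BC^m$, and let $K$ be a complex on $A$. Let $Z\subset T^*E$ be irreducible of dimension $\dim E$, and define $\mu_Z$ with $\BC^m$ in place of $T$. There are a polynomial $Q$ of degree at most two on $A$ and a number $R>0$ such that
\[
\sum_b\mu_Z(b)\le\dim H_c^*\bigl(\{|Q|\le R,\ \RE Q>-R/2\},K\bigr).
\]
Here $b$ runs over the constituents of $K$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the set of $z\in T^*E$ such that $(z,(t,0))$ lies in the singular support of $K$ for some $t$. The Liouville form vanishes on the singular support, so the constructible set $\Sigma$ is isotropic. We may assume that the left side is positive. Then $Z$ is an irreducible component of $\overline\Sigma$ and is Lagrangian.

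Choose a general $z\in Z$. Choose a polynomial $Q_0$ of degree at most two on $E$ such that the graph of $dQ_0$ meets $Z$ transversally at $z$. Regard $Q_0$ as a function on $A$. For each component $\Lambda$ of the singular support, every point counted by $\nu_Z(\Lambda)$ is an isolated point of the intersection of $\Lambda$ with the graph of $dQ_0$.

Add a general linear form to $Q_0$ to obtain $Q$. Isolated intersections of complementary dimension persist, so the graph of $dQ$ meets $\Lambda$ in at least $\nu_Z(\Lambda)$ points. By generic smoothness, it meets the singular support transversally in finitely many smooth points.

The vanishing cycle functor is exact for the perverse $t$-structure. By the microlocal index formula \cite{Kas}, the left side is at most the total dimension of the vanishing cycles of $K$ along $Q$ at these points.

Put $F=Q_!K$, a complex on $\BC$. Extend $Q$ to a proper map and extend $K$ by zero. Vanishing cycles commute with proper direct image, and an isolated point of their support contributes a direct summand. So the total dimension above is at most $\sum_{u\in\BC}\dim\phi_uF$.

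Take $R$ so large that the singular points of $F$ lie in $|u|<R/2$. Then $\sum_u\dim\phi_uF$ is the dimension of the cohomology of $F$ on the disc $|u|\le R$, relative to the part where $\RE u\le-R/2$. By base change this is the right side.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:micro}]
Take $\ba$ and $Z'$ from Lemma~\ref{lem:reduce}. For a simple root, the representation space is a point and the only nonempty basic family is $T$ itself. So these entries can be omitted from the products in Proposition~\ref{prop:degree}. If $D=0$, all entries are simple roots by Lemma~\ref{lem:fund}. Then $\CP(\ba)$ consists of the constant sheaf, and $\mu(Z')\le1$.

Let $D\ge1$. Below, ``polynomial'' means bounded by an absolute power of $D+1$. At most $D$ entries of $\ba$ are not simple roots, and Lemma~\ref{lem:fund} applies to each of them. So the entries of these vectors, the sizes of their supports and $\dim E_{\ba}$ are polynomial.

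By Proposition~\ref{prop:degree}, every member of $\CP(\ba)$ is a constituent of the direct image from a fibre product $B$ of reduced basic families. Such a $B$ is specified by polynomially many ranks, degrees and intersection dimensions, each of polynomial size. So there are at most $2^{\mathrm{polynomial}}$ choices of $B$. It suffices to bound the contribution of one of them.

If some coordinate of $T$ belongs to an arm that is inactive for all the remaining entries, then $B$ is pulled back along the projection that forgets this coordinate. The same holds for the singular supports of the constituents. No point $t$ is then isolated, and the contribution is zero.

Otherwise $s-k$ is polynomial. The family $B$ is the restriction to $E_{\ba}\times T$ of a family $\pi\colon B_0\to E_{\ba}\times\BC^{s-k}$, in which only the active points are required to be distinct. By Lemma~\ref{lem:morse} for $\pi_!\BC$, the contribution is at most $\dim H_c^*(S)$, where
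\[
S=\pi^{-1}\{|Q|\le R,\ \RE Q>-R/2\}.
\]

The subbundles $V\subset\CO^n_{\BP^1}$ that occur in $B_0$ have polynomial rank and degree. For a polynomial $e$, they are determined by the subspaces $H^0(V(e))\subset H^0(\CO(e))^n$. This embeds $B_0$ as a locally closed subset of the product of $E_{\ba}\times\BC^{s-k}$ with Grassmannians. Represent subspaces by orthogonal projections.

Then $S$ is a locally closed semialgebraic subset of a real vector space of polynomial dimension. It is defined by a first-order formula with an absolutely bounded number of quantifier alternations. The formula has polynomially many variables, polynomial degrees, and at most $2^{\mathrm{polynomial}}$ atoms. Indeed, apart from the two inequalities and the distinctness of the points, it only expresses ranks of linear maps and conditions on the values of polynomial vectors at points of $\BP^1$.

The same description applies to the closure $\overline S$ in the one-point compactification of the ambient space, and to the closed set $\overline S\setminus S$. Quantifier elimination with a fixed number of alternations is singly exponential \cite[Chapter~14]{BPR}. So both sets have quantifier-free descriptions with at most $2^{\mathrm{polynomial}}$ polynomials of degree at most $2^{\mathrm{polynomial}}$.

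A set defined in $\mathbb R^M$ by $l$ polynomials of degree at most $\delta$ has total Betti number at most $O(l^2\delta)^M$ \cite{GV}. Hence $H_c^*(S)=H^*(\overline S,\overline S\setminus S)$ has dimension at most $2^{\mathrm{polynomial}}$. None of these bounds depends on the coefficients, so none depends on $t_1,\dots,t_k$.
\end{proof}

\section{Gromov--Witten invariants and monodromy}\label{sec:5}

Let $\a$ record $n$ and the dimensions of the subspaces in the flags $F_1,\dots,F_s$. The locus $E_\a^\circ\subset E_\a$ where all maps are injective is a principal bundle over $\prod_p\GL_n/P_p$, with connected structure group. Hence $D$ is the codimension of a general $G_\a$-orbit in $E_\a$.

A map $f\colon\BP^1\to X$ is a flag of subbundles of $\CO^n$. For $(W,t)\in E_\a^\circ\times T$, it induces a chain of subbundles of $W$ on $\CX_t$. The type $\g$ of this chain records the degree of $f$ and the dimensions of the intersections of $f(t_p)$ with $F_p$. So the maps with given degree and given relative positions form an open subset of $\Fl_\g$.

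\begin{proof}[Proof of Theorem~\ref{thm:B}]
Here $T$ is a point, $\a$ is a Schur root, and $D=D(\a)$. The hyperquot schemes in the statement are the fibres of the families $\Fl_\g$. Pull the irreducible local systems in their cohomology back to $E_\a^\circ$. They stay irreducible and distinct, and they are the generic restrictions of members of $\CP(\a)$. So the sum of their ranks is at most $\mu(Z)$, where $Z$ is the zero section. Theorem~\ref{thm:micro} gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $c$ be the invariant, and assume $c>0$. Choose $\g$ to correspond to the degree $d$ and to the open $P_p$-orbits in the varieties $X_p$. Let $I\subset\Fl_\g$ be the open subset of maps.

The space of maps $\BP^1\to X$ of degree $d$ is irreducible \cite{KP}. The variety $I$ is a bundle with irreducible fibres over the product of this space with $T$. So $I$ is irreducible. By Kleiman transversality, $I\to E_\a$ is generically finite of degree $c$.

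The closure $\overline I$ is a connected component of the smooth variety $\Fl_\g$. Let $K$ be the direct image of its constant sheaf on $E_\a\times T$. It is a summand of $K_\g$. Over a dense $G_\a$-stable open subset of $E_\a$, the variety $\overline I$ equals $I$ and is a connected finite \'etale cover.

\emph{Step 1: passing to Schur roots.} Let $\bb=(\b_1,\dots,\b_r)$ be the canonical decomposition of $\a$, and let $\sigma\colon E_{\bb}\to E_\a$ be the direct sum map. By \eqref{eq:moduli}, we have $D=\sum_aD(\b_a)$. Choose a dense open subset $U\subset E_{\bb}$ on which $\Ext^1(W_a,W_b)=0$ for $a\ne b$, and which maps into the open subset above. Let $I_U\to U$ be the pullback of $I$. It is a finite \'etale cover of degree $c$.

Over $U$ all iterated extensions of the $W_a$ split. So a unipotent subgroup of $G_\a$ acts transitively on the fibres of $\kappa$, and $\Res K$ is a shift of $\sigma^*K$ on $U\times T$. By Proposition~\ref{prop:closed}(1), each constituent of the direct image of $\BC$ along $I_U\to U\times T$ is the restriction of a member of $\CP(\bb)$.

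\emph{Step 2: the number of components.} Consider the dominant map $G_\a\times U\to E_\a$. A point of its fibre over a general $W$ is an ordered decomposition of $W$ into summands of dimensions $\b_1,\dots,\b_r$, with bases in the summands.

By the Krull--Schmidt theorem, the connected group $\operatorname{Aut}(W)$ is transitive on the decompositions with a given sequence of isomorphism classes. A summand with $D(\b_a)=0$ is determined by its dimension vector, and there are at most $D$ other summands. So the fibre has at most $D!$ irreducible components.

Thus the algebraic closure of $\BC(E_\a)$ in $\BC(G_\a\times U)$ has degree at most $D!$. Since $I$ is irreducible and $G_\a$-equivariant, $I_U$ has at most $D!$ components.

\emph{Step 3: the degree of a component.} Let $I_0$ be a component of $I_U$, and let $Y$ be its image in $U\times T$. After shrinking $U$, the maps $I_0\to Y\to U$ are finite \'etale, say of degrees $c'$ and $c''$. Let $\mathcal L_1,\dots,\mathcal L_h$ be the distinct irreducible summands of the permutation local system of $I_0\to Y$.

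The cover $I_0\to Y$ is connected. By Frobenius reciprocity, $\mathcal L_i$ occurs at most $\rk\mathcal L_i$ times. Hence
\[
c'\le\sum_i(\rk\mathcal L_i)^2 .
\]

By Step~1, the sheaves $b_i=\mathrm{IC}(\overline Y,\mathcal L_i)$ are distinct members of $\CP(\bb)$. The characteristic cycle of $b_i$ contains the conormal variety $\Lambda$ of $Y$ with multiplicity $\rk\mathcal L_i$. Let $Z$ be the zero section of $T^*E_{\bb}$. The set defining $\nu_Z(\Lambda)$ is a general fibre of $Y\to U$, so $\nu_Z(\Lambda)=c''$. Therefore
\[
c''\sum_i\rk\mathcal L_i\le\mu(Z),\qquad\text{and so}\qquad c'c''\le\mu(Z)^2 .
\]

Steps 2 and 3 give $c\le D!\,\mu(Z)^2$. The upper bound now follows from Theorem~\ref{thm:micro}. The lower bound is Example~\ref{ex:factorial}.
\end{proof}

\begin{example}\label{ex:factorial}
Let $D\ge2$, and let $X$ be the variety of flags $V_2\subset V_4\subset\dots\subset V_{2D-2}\subset\BC^{2D}$. For a $D$-plane $F$, the conditions $\dim(V_{2j}\cap F)\ge j$ define a Schubert variety. Impose them for four general $D$-planes, with $k=s=4$ and $d=0$.

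In suitable coordinates on $\BC^{2D}=\BC^D\oplus\BC^D$, the four planes are the two summands, the diagonal, and the graph of a matrix $A$ with distinct eigenvalues. These eigenvalues are the $D$ moduli.

A subspace $V_{2j}$ satisfies the four conditions exactly when it equals $U\oplus U$ for an $A$-invariant subspace $U$ of dimension $j$. So the solutions correspond to the orderings of the eigenlines of $A$, and there are $D!$ of them.
\end{example}

\end{document}
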